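\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}
\title[A character inequality and Fuchsian groups]{A weighted character inequality for symmetric groups, and subgroup growth of Fuchsian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper gives a short proof of the theorem of M\"uller and Schlage-Puchta \cite[Theorem~A]{MSP} on the subgroup growth of Fuchsian groups. As in their work, this term refers to any group
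\begin{multline}\label{Eq:Gamma}
\Gamma=\Big\langle x_1,\ldots,x_r,y_1,\ldots,y_s,u_1,v_1,\ldots,u_t,v_t\,\big|\\
x_1^{a_1}=\cdots=x_r^{a_r}=x_1\cdots x_r\,y_1^{e_1}\cdots y_s^{e_s}[u_1,v_1]\cdots[u_t,v_t]=1\Big\rangle,
\end{multline}
where $r,s,t\geq0$, $e_j\geq2$, and $a_i\in\NN\cup\{\infty\}$. A relation $x_i^\infty=1$ is void, and $1/\infty=0$. Put
\[
\mu=\sum_i\Big(1-\frac1{a_i}\Big)+s+2(t-1),\qquad
\alpha=\mu-\sum_j\Big(1-\frac2{e_j}\Big),
\]
so that $\mu\geq\alpha$, and let $s_n(\Gamma)$ be the number of subgroups of index $n$ in $\Gamma$.

\begin{thmA}
If $\alpha>0,$ then there are explicitly computable constants $b_\nu(\Gamma)$ such that
\[
s_n(\Gamma)\approx\delta L_\Gamma\,(n!)^{\mu}\,\Phi_\Gamma(n)\bigg\{1+\sum_{\nu\geq1}b_\nu(\Gamma)\,n^{-\nu/m_\Gamma}\bigg\},\quad(n\to\infty).
\]
Here $\delta=2$ if all $a_i$ are finite and odd and all $e_j$ are even, and $\delta=1$ otherwise. With $I=\{i:a_i<\infty\}$ and $\omega=\sum_{i\in I}(1-1/a_i),$ the remaining quantities are
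\begin{align*}
L_\Gamma&=(2\pi)^{-\omega/2}\Big(\prod_{i\in I}a_i\Big)^{-1/2}\exp\bigg(-\sum_{i\in I,\ 2\mid a_i}\frac1{2a_i}\bigg),\\
\Phi_\Gamma(n)&=n^{1-\omega/2}\exp\bigg(\sum_{i\in I}\ \sum_{k\mid a_i,\ k<a_i}\frac{n^{k/a_i}}{k}\bigg),\\
m_\Gamma&=\operatorname{lcm}\{a_i:i\in I\}.
\end{align*}
\end{thmA}

The arXiv version of \cite{MSP} prints the exponents of $2\pi$ and $n$ in $L_\Gamma$ and $\Phi_\Gamma$ as $-1/2-\omega$ and $3/2-\omega$. These need correcting: for an orientable surface group they give the main term $2(2\pi)^{-1/2}n^{3/2}(n!)^{2t-2}$, whereas Theorem~E of the same paper, with $q=1$, gives $2n(n!)^{2t-2}$. Apart from this correction, and the explicit convention for infinite $a_i$, our statement is that of \cite{MSP}.

The proof rests on one inequality for the irreducible characters $\chi_\lambda$ of $S_n$. Let $d$ be the number of diagonal boxes of the partition $\lambda\vdash n$. The \emph{modified Frobenius coordinates} of $\lambda$ (cf.\ \cite{VK}) are the positive half-integers
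\[
\xi_i=\lambda_i-i+\tfrac12,\qquad \eta_i=\lambda_i'-i+\tfrac12\qquad(1\leq i\leq d).
\]
We list all $2d$ of them as $\ell_1\geq\ell_2\geq\cdots\geq\ell_{2d}$. Their sum is $n$. Write $c_k(\pi)$ for the number of $k$-cycles of a permutation $\pi$, and $p_k(z)=\sum_i z_i^k$.

\begin{thmB}
For all $\lambda\vdash n,$ $\pi\in S_n,$ and positive real weights $z_1,\ldots,z_{2d},$
\[
|\chi_\lambda(\pi)|\prod_{i=1}^{2d}z_i^{\ell_i}\ \leq\ \prod_{k\geq1}p_k(z)^{c_k(\pi)}.
\]
\end{thmB}

The difficulty of Theorem~A lies in estimating two mean values of characters, one for the generators $x_i$ and one for the powers $y_j^{e_j}$. Both are handled by taking $z_i=(\ell_i/n)^\theta$ in Theorem~B, with $\theta=1/q$ and $\theta=1-2/q$ respectively. In particular we recover parts (ii) and (iii) of \cite[Theorem~B]{MSP}.

\begin{thmC}
Let $q\geq2$ and $\varepsilon>0$. For large $n,$ every irreducible character $\chi$ of $S_n$ satisfies
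\[
\sum_{\pi^q=1}|\chi(\pi)|\leq\chi(1)^{1/q+\varepsilon}\sum_{\pi^q=1}1
\quad\text{and}\quad
\bigg|\frac1{n!}\sum_{\pi\in S_n}\chi(\pi^q)\bigg|\leq\chi(1)^{1-2/q+\varepsilon}.
\]
\end{thmC}

In \cite{MSP}, these two estimates occupy much of Sections 3 and 4. They are proved by separate arguments, each divided into several ranges of $\lambda$; the first uses the bound of Fomin and Lulov \cite{FL}, and the second a theorem of Scharf on root number functions. None of this is needed here. The results of \cite{MSP} on random walks play no part in Theorem~A and are not discussed.

We next describe the relation to other work. Asymptotic expansions for free products and for surface groups were obtained in \cite{MInvent} and \cite{MP}. Liebeck and Shalev \cite{LiSh} proved, among other things, that $s_n(\Gamma)=(n!)^{\mu+o(1)}$ for Fuchsian groups in the geometric sense. Our reduction of Theorem~A to a character sum, and the separate treatment of characters of small degree, follow \cite{MP,MSP}. The final passage from homomorphisms to subgroups is a case of Bender's method \cite{Bender}.

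The case $z_i=1$ of Theorem~B is \cite[Lemma~5]{MSP}. Its closest relative is the bound of Larsen and Shalev \cite{LaSh}, who apply the Murnaghan--Nakayama rule inductively to a \emph{virtual degree} built from the Frobenius coordinates. The description of rim hooks that we use also appears in \cite[Lemmas~5 and~6]{Larsen}. Our Lemma~\ref{Lem:Degree} is a variant of the comparison of virtual and true degrees in \cite[Theorem~2.2]{LaSh}, whose sharp form is due to Teyssier and Th\'evenin \cite{TT}. What we add is the free weights, and their use in averaging. For a typical involution, which has about $\sqrt n$ fixed points, the orbit growth exponent of \cite{LaSh} is about $3/4$, while Theorem~C requires $1/2$.

Section~\ref{Sec:Char} proves Theorem~B and a lower bound for $\chi_\lambda(1)$. Section~\ref{Sec:Mean} treats the two mean values, and Section~\ref{Sec:Growth} deduces Theorem~A. Besides textbook facts, for which see \cite{JK,Mac}, we quote only the saddle point expansion \eqref{Eq:Cyclic} for the number of solutions of $\pi^q=1$. This expansion is an external input to \cite{MSP} as well.

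\medskip\noindent
{\bf Some notation.} We write $\lambda'$ for the conjugate of $\lambda$, so that $\chi_{\lambda'}=\sgn\cdot\chi_\lambda$. The partition function is $p(\cdot)$; it satisfies $\log p(\Delta)\ll\sqrt\Delta$. The symbol $\approx$ denotes an asymptotic expansion in Poincar\'e's sense. A sequence \emph{has an expansion in $n^{-1/m}$} if it is $\approx\sum_{\nu\geq\nu_0}\beta_\nu n^{-\nu/m}$ for some integer $\nu_0$. This property is preserved by sums, products and shifts $n\mapsto n-k$, and by taking reciprocals if some $\beta_\nu\neq0$. Implied constants may depend on $q$, $\Gamma$, and parameters declared to be fixed, but are otherwise uniform in $n$ and $\lambda$.

\section{Values and degrees of irreducible characters}\label{Sec:Char}

\subsection{Proof of Theorem B}
Consider the set $X=\{\lambda_i-i+\frac12:i\geq1\}$. Its positive elements are the $\xi_i$, and the negative half-integers missing from it are the $-\eta_j$. Removing a rim hook of length $k$ from $\lambda$ amounts to replacing some $x\in X$ by $x-k\notin X$; cf.\ \cite[I.1, (1.7) and Example~8]{Mac}. According to the signs of $x$ and $x-k$, this has one of three effects:
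\begin{enumerate}
\item some $\xi_i>k$ is replaced by $\xi_i-k$;
\item some $\eta_j>k$ is replaced by $\eta_j-k$;
\item two coordinates $\xi_i,\eta_j$ with $\xi_i+\eta_j=k$ are deleted.
\end{enumerate}
A removal involving $\xi_i$ has $x=\xi_i$, and one involving $\eta_j$ has $x=k-\eta_j$. Hence, for given $k$, \emph{each coordinate is involved in at most one removal}.

We argue by induction on $n$; for $n=0$ both sides equal $1$. Put $W(\lambda)=\prod_iz_i^{\ell_i}$, and let $\pi^*$ arise from $\pi$ by deleting one cycle, of length $k$ say. Let $\lambda^*$ run over the partitions obtained from $\lambda$ by removing a rim hook of length $k$. We define $W(\lambda^*)$ by letting each surviving coordinate keep its weight. Discarding weights can only decrease the power sums, so the Murnaghan--Nakayama rule and the induction hypothesis give
\[
|\chi_\lambda(\pi)|\,W(\lambda)\leq\sum_{\lambda^*}|\chi_{\lambda^*}(\pi^*)|\,W(\lambda)
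\leq\prod_{l\geq1}p_l(z)^{c_l(\pi^*)}\sum_{\lambda^*}\frac{W(\lambda)}{W(\lambda^*)}.
\]
In cases (i) and (ii), the last quotient is $z_i^k$, where $\ell_i$ is the coordinate involved. In case (iii) it is $z_i^{\ell_i}z_j^{\ell_j}\leq z_i^k+z_j^k$, where $\ell_i,\ell_j$ are the coordinates involved and $\ell_i+\ell_j=k$. No coordinate occurs twice, so the quotients sum to at most $p_k(z)$. This completes the induction.\hfill$\square$

\subsection{A lower bound for character degrees}
For $\lambda\vdash n$ with $n\geq16$, put
\begin{gather*}
\Delta=n-\max(\lambda_1,\lambda_1'),\qquad D=\sum_{i\geq2}\ell_i=\Delta+\tfrac12,\\
H=\sum_i\ell_i\log\frac n{\ell_i},\qquad R=d\big(\sqrt D+\log n\big).
\end{gather*}
The entropy $H$ will be the main term in all our estimates, and $R$ the error term.

One of the two families $(\xi_i)$, $(\eta_i)$ is contained in the list $\ell_2,\ldots,\ell_{2d}$. In increasing order, its members are at least $\frac12,\frac32,\ldots,d-\frac12$. Hence $D\geq d^2/2$. Together with the Cauchy--Schwarz inequality, this gives
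\begin{equation}\label{Eq:Errors}
d^2\ll R,\qquad \sqrt d\,\sum_{i\geq2}\sqrt{\ell_i}\leq d\sqrt{2D}\ll R.
\end{equation}

\begin{lemma}\label{Lem:Entropy}
We have $H\geq\frac12\min(D,\sqrt n)\log n$. Moreover, $R/H\to0$ as $\Delta\to\infty,$ uniformly in $n$ and $\lambda$.
\end{lemma}

\begin{proof}
For $0<x\leq n/2$,
\[
x\log\frac nx\geq x\log2\qquad\text{and}\qquad x\log\frac nx\geq\tfrac12\min(x,\sqrt n)\log n.
\]
The second inequality is clear for $x\leq\sqrt n$. It holds at $x=n/2$ because $n\geq16$, and in between by concavity. Since $\ell_i\leq n/2$ for $i\geq2$, summation gives $H\geq D\log2$ as well as the first claim. Summing the second inequality over the family singled out above, and using $d\leq\sqrt n$, we also get $H\geq\frac14d^2\log n$. Therefore
\[
\frac RH\ll\frac1{\sqrt{\log n}}+\sqrt{\frac{\log n}{H}}
\ll\frac1{\sqrt{\log n}}+\frac1{\sqrt{\min(D,\sqrt n)}},
\]
which tends to $0$ as $\Delta\to\infty$, since $n\geq\Delta$.
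\end{proof}

\begin{lemma}\label{Lem:Degree}
We have $\log\chi_\lambda(1)\geq H-\OO(R)$.
\end{lemma}

\begin{proof}
A box $(i,j)$ with $i,j\leq d$ has hook length $\xi_i+\eta_j$. A box $(i,j)$ with $i\leq d<j$ has hook length at most $\lambda_i-j+d-i+1$. So the hook lengths of the latter boxes in row $i$ have product at most $(\xi_i-\frac12)!/(d-i)!$. The same applies to columns, and the hook formula yields
\[
\chi_\lambda(1)\geq\frac{n!}{\prod_i(\ell_i-\frac12)!}\cdot\frac{\big(0!\,1!\cdots(d-1)!\big)^2}{\prod_{i,j\leq d}(\xi_i+\eta_j)}.
\]
As $n!\geq(n/e)^n$ and $(\ell-\frac12)!\ll(\ell/e)^\ell$, the first fraction is at least $e^{H-\OO(d)}$. By Stirling's formula, the numerator of the second has logarithm $d^2\log d+\OO(d^2)$. For its denominator we use $\xi+\eta\leq d(1+\xi/d)(1+\eta/d)$ and $\log(1+x)\leq\sqrt x$, and find
\begin{align*}
\sum_{i,j\leq d}\log(\xi_i+\eta_j)&\leq d^2\log d+d\sum_{i=1}^{2d}\log\Big(1+\frac{\ell_i}d\Big)\\
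&\leq d^2\log d+d\log(1+n)+\sqrt d\,\sum_{i\geq2}\sqrt{\ell_i}.
\end{align*}
The terms $d^2\log d$ cancel, and the lemma follows from \eqref{Eq:Errors}.
\end{proof}

\section{Mean values of characters}\label{Sec:Mean}

For $q\in\NN\cup\{\infty\}$, let $\E_q$ denote the average over all $\pi\in S_n$ with $\pi^q=1$. Thus $\E=\E_\infty$ is the average over $S_n$. The two mean values to be estimated are
\[
A_q(\lambda)=\E_q\,\chi_\lambda(\pi)\qquad\text{and}\qquad M_q(\lambda)=\E\,\chi_\lambda(\pi^q).
\]

\begin{proposition}\label{Prop:Mean}
Let $q$ be finite. For all $\lambda\vdash n$ with $n\geq16,$
\begin{enumerate}
\item $\E_q|\chi_\lambda(\pi)|\leq e^{H/q+\OO(R)};$
\item $|M_q(\lambda)|\leq e^{(1-2/q)H+\OO(R)},$ provided that $q\geq2$.
\end{enumerate}
\end{proposition}

\subsection{Distribution of cycles}
Put
\[
f_n=f_n^{(q)}=\frac1{n!}\sum_{\pi^q=1}1,\qquad f_n^-=\frac1{n!}\sum_{\pi^q=1}\sgn(\pi),
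\]
with $f_0=f_0^-=1$ and $f_n=f_n^-=0$ for $n<0$. For a finitely supported sequence $\jj=(j_1,j_2,\ldots)$ of non-negative integers, set
\[
|\jj|=\sum_kkj_k,\qquad Z_\jj=\prod_kk^{j_k}j_k!,\qquad B_\jj(\pi)=\prod_k\binom{c_k(\pi)}{j_k}.
\]
Thus $B_\jj(\pi)$ counts the ways of marking $j_k$ of the $k$-cycles of $\pi$, for every $k$. If $|\jj|\leq n$, there are $n!/\big((n-|\jj|)!\,Z_\jj\big)$ systems of disjoint cycles of this type on $n$ points. Choosing the marked cycles first and the rest of $\pi$ afterwards, we obtain
\begin{equation}\label{Eq:Moments}
\E_qB_\jj=\frac{f_{n-|\jj|}}{Z_\jj f_n},\qquad \E_q(\sgn\cdot B_\jj)=\pm\frac{f^-_{n-|\jj|}}{Z_\jj f_n}.
\end{equation}
This holds if $q=\infty$, or if $\jj$ is supported on divisors of $q$. Otherwise both averages vanish.

\begin{lemma}\label{Lem:Cycles}
Let $w_1,w_2,\ldots\geq1,$ with $w_k=1$ for all large $k$. Then
\[
\E\prod_kw_k^{c_k(\pi)}\leq\exp\bigg(\sum_k\frac{w_k-1}k\bigg),
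\]
and, for finite $q,$
\[
\E_q\prod_kw_k^{c_k(\pi)}\leq n^q\exp\bigg(\sum_{k\mid q}\frac{(w_k-1)\,n^{k/q}}k\bigg).
\]
\end{lemma}

\begin{proof}
By the binomial theorem, $\prod_kw_k^{c_k}=\sum_\jj B_\jj\prod_k(w_k-1)^{j_k}$. For $q=\infty$, \eqref{Eq:Moments} gives $\E B_\jj\leq1/Z_\jj$, and summation over $\jj$ proves the first claim.

For finite $q$, removing the cycle through a given point shows that $nf_n=\sum_{k\mid q}f_{n-k}$. Hence both $f_{n-1}$ and $f_{n-q}$ are at most $nf_n$. We can pass from $n$ to $n-J$ in $\lfloor J/q\rfloor$ steps of length $q$ and fewer than $q$ steps of length $1$, so $f_{n-J}\leq n^{q+J/q}f_n$. Thus $\E_qB_\jj\leq n^{q+|\jj|/q}/Z_\jj$, and summation over the $\jj$ supported on divisors of $q$ proves the second claim.
\end{proof}

\subsection{Proof of Proposition \ref{Prop:Mean}}
For the weights $z_i=(\ell_i/n)^\theta$, Theorem~B reads
\begin{equation}\label{Eq:Theta}
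|\chi_\lambda(\pi)|\leq e^{\theta H}\prod_kp_k^{c_k(\pi)},\qquad p_k=\sum_i\Big(\frac{\ell_i}n\Big)^{k\theta}.
\end{equation}
Note that $p_k\geq1$ if $k\theta\leq1$, and $p_k\leq1$ if $k\theta\geq1$.

(i) Take $\theta=1/q$, so that $p_q=1$. A proper divisor $k$ of $q$ has $k/q\leq\frac12$. Since $\ell_1\leq n$ and $2\ell_i\geq1$, it follows from \eqref{Eq:Errors} that
\[
0\leq(p_k-1)\,n^{k/q}\leq\sum_{i\geq2}\ell_i^{k/q}\leq\sum_{i\geq2}\sqrt{2\ell_i}\ll R.
\]
Now average \eqref{Eq:Theta} by means of Lemma~\ref{Lem:Cycles}, with $w_k=p_k$ for $k\mid q$ and $w_k=1$ otherwise. As $n^q=e^{\OO(R)}$, the claim follows.

(ii) All representations of $S_n$ are real, so the Frobenius--Schur indicator $M_2(\lambda)$ equals $1$. For $q\geq3$, take $\theta=1-2/q\geq\frac13$. The $p_k$ decrease with $k$, we have $p_3\leq1$, and concavity gives
\[
1\leq p_1\leq(2d)^{1-\theta}=(2d)^{2/q}.
\]
A $k$-cycle of $\pi$ splits into $g=\gcd(k,q)$ cycles of $\pi^q$, each of length $k/g$. It therefore contributes the factor $p_{k/g}^{\,g}$ to the bound \eqref{Eq:Theta} for $|\chi_\lambda(\pi^q)|$. This factor is always at most $p_1^q\leq4d^2$. It is at most $1$ if $k>2q$, since then $k/g\geq3$. By Lemma~\ref{Lem:Cycles} and \eqref{Eq:Errors},
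\[
\E|\chi_\lambda(\pi^q)|\leq\exp\bigg(\theta H+\sum_{k\leq2q}\frac{4d^2}k\bigg)=e^{\theta H+\OO(R)},
\]
as required.\hfill$\square$

\subsection{Partitions with a long row or column}
For bounded $\Delta$ we need expansions rather than estimates. We quote the following result, which is the case $G=C_q$ of \cite[Theorem~5]{MComb} combined with Stirling's series; see also \cite{MW,Wilf} for the main term. For finite $q$,
\begin{equation}\label{Eq:Cyclic}
f_n^{(q)}\approx\frac{K_q\,(n!)^{-1/q}}{(2\pi n)^{(1-1/q)/2}}\exp\bigg(\sum_{k\mid q,\ k<q}\frac{n^{k/q}}k\bigg)\bigg\{1+\sum_{\nu\geq1}\beta_\nu^{(q)}n^{-\nu/q}\bigg\}.
\end{equation}
Here the $\beta_\nu^{(q)}$ are explicitly computable, $K_q=q^{-1/2}$ for odd $q$, and $K_q=q^{-1/2}e^{-1/(2q)}$ for even $q$.

For fixed $J$ and $k<q$, the difference $(n-J)^{k/q}-n^{k/q}$ tends to $0$ and has an expansion in $n^{-1/q}$. Consequently,
\begin{equation}\label{Eq:Quotient}
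f_{n-J}/f_n\ \text{ has an expansion in $n^{-1/q}$ with leading term $n^{J/q}$}.
\end{equation}

\begin{lemma}\label{Lem:Sign}
If $q$ is finite and even, then $|f_n^-|\ll\sqrt n\,e^{-n^{1/q}}f_n$.
\end{lemma}

\begin{proof}
Let $P(z)=\sum_{k\mid q}z^k/k$. The exponential formula gives $\sum_nf_n^-z^n=e^{-P(-z)}$. On the circle $|z|=\rho=n^{1/q}$ we have, with $x=\Re z$,
\[
\Re\big(z-z^2/2\big)=\rho^2/2+x-x^2\leq\rho^2/2+1/4.
\]
Bounding the other terms of $-P(-z)$ trivially, Cauchy's inequality yields $|f_n^-|\leq e^{1/4-\rho}\,e^{P(\rho)}\rho^{-n}$. By \eqref{Eq:Cyclic} and Stirling's formula, $e^{P(\rho)}\rho^{-n}\ll\sqrt n\,f_n$.
\end{proof}

\begin{lemma}\label{Lem:Small}
Fix a finite $q$ and a partition $\tau=(\tau_1,\ldots,\tau_l)\vdash\Delta,$ and let $\lambda=(n-\Delta,\tau_1,\ldots,\tau_l),$ with $n$ large.
\begin{enumerate}
\item $\chi_\lambda(1)$ is a polynomial in $n$ of degree $\Delta$.
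\item $A_q(\lambda)$ has an expansion in $n^{-1/q},$ and $\E_q|\chi_\lambda|\ll n^{\Delta/q}$.
\item $M_q(\lambda)$ does not depend on $n$.
\item If $q$ is odd, then $A_q(\lambda')=A_q(\lambda)$ and $M_q(\lambda')=0$. If $q$ is even, then $M_q(\lambda')=M_q(\lambda),$ and $A_q(\lambda')\ll n^{-N}$ for every fixed $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the Frobenius character formula in $l+1$ variables, and set the first variable equal to $1$. It shows that $\chi_\lambda(\pi)$ is the coefficient of $x_1^{\tau_1}\cdots x_l^{\tau_l}$ in
\[
\prod_i(1-x_i)\prod_{i<j}\Big(1-\frac{x_j}{x_i}\Big)\prod_k\big(1+p_k(x)\big)^{c_k(\pi)}.
\]
The last product equals $\sum_\jj B_\jj(\pi)\prod_kp_k(x)^{j_k}$. Comparing total degrees, we obtain the classical character polynomial
\begin{equation}\label{Eq:Polynomial}
\chi_\lambda=\sum_{|\jj|\leq\Delta}\gamma_\jj B_\jj,
\end{equation}
where the $\gamma_\jj$ depend only on $\tau$, and the coefficient of $\binom{c_1}{\Delta}$ is $\chi_\tau(1)>0$. This proves (i). Part (ii) follows from \eqref{Eq:Polynomial}, \eqref{Eq:Moments} and \eqref{Eq:Quotient}, since $B_\jj\geq0$.

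Each $c_k(\pi^q)$ is a fixed linear form in $c_1(\pi),\ldots,c_{kq}(\pi)$. So $\chi_\lambda(\pi^q)$ is a fixed polynomial in the cycle numbers of $\pi$, and hence a fixed linear combination of the $B_\jj(\pi)$. For $n\geq|\jj|+2$, \eqref{Eq:Moments} gives $\E B_\jj=1/Z_\jj$ and $\E(\sgn\cdot B_\jj)=0$. The first identity proves (iii). The second shows that $M_q(\lambda')=0$ for odd $q$, where $\sgn(\pi^q)=\sgn(\pi)$.

The two equalities in (iv) hold because permutations of odd order, and even powers of permutations, are even. Finally, the bound for $A_q(\lambda')$ follows from \eqref{Eq:Polynomial}, \eqref{Eq:Moments}, Lemma~\ref{Lem:Sign} and \eqref{Eq:Quotient}.
\end{proof}

\subsection{Proof of Theorem C}
By Proposition~\ref{Prop:Mean} and Lemmas~\ref{Lem:Entropy} and~\ref{Lem:Degree}, there is $K=K(q,\varepsilon)$ such that both inequalities hold whenever $\Delta\geq K$. For $1\leq\Delta<K$ and large $n$, they follow from Lemma~\ref{Lem:Small}. For $\Delta=0$ they are trivial.\hfill$\square$

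\section{Subgroup growth of Fuchsian groups}\label{Sec:Growth}

Let $\Gamma$ be as in \eqref{Eq:Gamma}, with $\alpha>0$. We first expand $h_n=|\Hom(\Gamma,S_n)|/n!$, and then pass to $s_n=s_n(\Gamma)$.

\subsection{Counting homomorphisms}
Choose images of the generators in $S_n$ independently and uniformly, subject only to $x_i^{a_i}=1$. Each factor $x_i$, $y_j^{e_j}$, $[u_k,v_k]$ of the long relator then has a distribution invariant under conjugation. By Schur's lemma, its mean in the representation belonging to $\lambda$ is a scalar. These scalars are
\[
A_{a_i}(\lambda)/\chi_\lambda(1),\qquad M_{e_j}(\lambda)/\chi_\lambda(1),\qquad \chi_\lambda(1)^{-2},
\]
respectively; for the last one, average over $v_k$ first and use $\E\chi_\lambda^2=1$. The indicator function of the identity is $\frac1{n!}\sum_\lambda\chi_\lambda(1)\chi_\lambda$. Evaluating it on the long relator and averaging, we get the formula of Frobenius type
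\begin{equation}\label{Eq:Frobenius}
h_n=(n!)^\kappa\prod_if_n^{(a_i)}\sum_{\lambda\vdash n}T_\lambda,\qquad
T_\lambda=\frac{\prod_iA_{a_i}(\lambda)\prod_jM_{e_j}(\lambda)}{\chi_\lambda(1)^\kappa},
\end{equation}
where $\kappa=r+s+2t-2=\mu+\sum_i1/a_i>0$.

\begin{proposition}\label{Prop:Sum}
The sum $\sum_{\lambda\vdash n}T_\lambda$ has an expansion in $n^{-1/m_\Gamma}$ with leading term $\delta$.
\end{proposition}

\begin{proof}
We have $T_{(n)}=1$. If some $a_i$ is infinite, then all other terms vanish by orthogonality, and $\delta=1$. So let all $a_i$ be finite, and fix a large integer $K$.

Consider first the partitions with $\Delta\geq K$. Proposition~\ref{Prop:Mean} and Lemma~\ref{Lem:Degree} give
\[
|T_\lambda|\leq\exp\bigg(\Big(\sum_i\frac1{a_i}+\sum_j\Big(1-\frac2{e_j}\Big)-\kappa\Big)H+\OO(R)\bigg)=e^{-\alpha H+\OO(R)}.
\]
At most $2p(\Delta)=e^{\OO(R)}$ partitions of $n$ share a given value of $\Delta$. If $K$ is large enough and $n\geq K^2$, Lemma~\ref{Lem:Entropy} shows that
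\[
2p(\Delta)\,|T_\lambda|\leq e^{-\alpha H/2}\leq n^{-\alpha K/4}.
\]
Summing over $\Delta$, we see that these partitions contribute at most $n^{1-\alpha K/4}$ in modulus.

For large $n$, the partitions with $\Delta<K$ form finitely many pairs $\lambda,\lambda'$ as in Lemma~\ref{Lem:Small}. By that lemma, $T_\lambda$ has an expansion in $n^{-1/m_\Gamma}$, and $T_\lambda\ll n^{-\mu\Delta}$. If $\delta=2$, then $T_{\lambda'}=T_\lambda$. If $\delta=1$, then some $a_i$ is even or some $e_j$ is odd. In that case one factor in the numerator of $T_{\lambda'}$ is $\OO(n^{-N})$ for every $N$, while the others are at most $\chi_\lambda(1)\ll n^\Delta$ in modulus. So $T_{\lambda'}$ does not contribute to the expansion. As $K$ can be taken arbitrarily large, the proposition follows.
\end{proof}

Inserting Proposition~\ref{Prop:Sum} and \eqref{Eq:Cyclic} into \eqref{Eq:Frobenius}, and noting that $f_n^{(\infty)}=1$, we obtain
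\begin{equation}\label{Eq:Hom}
nh_n\approx\delta L_\Gamma\,(n!)^\mu\,\Phi_\Gamma(n)\bigg\{1+\sum_{\nu\geq1}b_\nu'\,n^{-\nu/m_\Gamma}\bigg\}
\end{equation}
with constants $b_\nu'$. Since $\mu m_\Gamma$ is an integer, it follows as in \eqref{Eq:Quotient} that, for fixed $k$,
\begin{equation}\label{Eq:HomQuotient}
h_{n-k}/h_n\ \text{ has an expansion in $n^{-1/m_\Gamma}$ with leading term $n^{-k\mu}$}.
\end{equation}

\subsection{From homomorphisms to subgroups}
Classifying the actions of $\Gamma$ on $n$ points by the orbit of one point gives Hall's recursion \cite{Hall},
\begin{equation}\label{Eq:Hall}
nh_n=\sum_{k=1}^ns_kh_{n-k},\qquad h_0=1.
\end{equation}
In particular, $\sigma_n=s_n/(nh_n)$ lies in $[0,1]$. In view of \eqref{Eq:Hom}, it remains to show that $\sigma_n$ has an expansion in $n^{-1/m_\Gamma}$ with leading term $1$.

Put $g_n=h_n/(n!)^\mu$. By \eqref{Eq:HomQuotient}, $g_{n-1}/g_n\to1$. Hence, uniformly for $k\leq n/2$ and large $n$, we have $g_k\ll2^{\mu k/4}$ and $g_{n-k}/g_n\leq2^{\mu k/4}$. Since $\binom nk\geq2^k$ in this range,
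\[
\frac{h_kh_{n-k}}{h_n}=\binom nk^{-\mu}\frac{g_kg_{n-k}}{g_n}\ll\binom nk^{-\mu/2}.
\]
Fix $K$, and divide \eqref{Eq:Hall} by $nh_n$. By the last estimate, its mirror image under $k\mapsto n-k$, and $s_k\leq nh_k$, the terms with $K\leq k\leq n-K$ sum to $\OO(n^{1-K\mu/2})$. Thus
\begin{equation}\label{Eq:Bootstrap}
\sigma_n=1-\sum_{k=1}^{K-1}\frac{h_{n-k}}{h_n}\Big(\frac{s_k}n+\frac{n-k}n\,h_k\,\sigma_{n-k}\Big)+\OO\big(n^{1-K\mu/2}\big).
\end{equation}
Suppose that $\sigma_n$ agrees with a polynomial in $n^{-1/m_\Gamma}$ up to $\OO(n^{-N})$, for some real $N\geq0$. Then so does each $\sigma_{n-k}$. By \eqref{Eq:HomQuotient} and \eqref{Eq:Bootstrap} with $K$ large, the same assertion holds with $N+\mu$ in place of $N$. Starting from $\sigma_n=\OO(1)$, we get $\sigma_n=1+\OO(n^{-\mu})$ at the first step, and the full expansion by induction.

The argument also computes the coefficients. To reach the relative error $\OO(n^{-N})$, one needs only the polynomials \eqref{Eq:Polynomial} with $\Delta<N/\mu$, the numbers $h_k$ with $k<N/\mu$, and finitely many of the $\beta_\nu^{(a_i)}$. This completes the proof of Theorem~A.\hfill$\square$

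\begin{thebibliography}{99}

\bibitem{Bender} E. A. Bender, An asymptotic expansion for the coefficients of some formal power series, \emph{J. London Math. Soc.} (2) {\bf 9} (1975), 451--458.

\bibitem{FL} S. Fomin and N. Lulov, On the number of rim hook tableaux, \emph{Zap. Nauchn. Sem. POMI} {\bf 223} (1995), 219--226.

\bibitem{Hall} M. Hall, Jr., Subgroups of finite index in free groups, \emph{Canad. J. Math.} {\bf 1} (1949), 187--190.

\bibitem{JK} G. James and A. Kerber, \emph{The Representation Theory of the Symmetric Group}, Addison-Wesley, 1981.

\bibitem{Larsen} M. Larsen, Sharp character bounds for symmetric groups in terms of partition length, arXiv:2411.08265.

\bibitem{LaSh} M. Larsen and A. Shalev, Characters of symmetric groups: sharp bounds and applications, \emph{Invent. Math.} {\bf 174} (2008), 645--687.

\bibitem{LiSh} M. W. Liebeck and A. Shalev, Fuchsian groups, coverings of Riemann surfaces, subgroup growth, random quotients and random walks, \emph{J. Algebra} {\bf 276} (2004), 552--601.

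\bibitem{Mac} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{MW} L. Moser and M. Wyman, On solutions of $x^d=1$ in symmetric groups, \emph{Canad. J. Math.} {\bf 7} (1955), 159--168.

\bibitem{MInvent} T. M\"uller, Subgroup growth of free products, \emph{Invent. Math.} {\bf 126} (1996), 111--131.

\bibitem{MComb} T. M\"uller, Finite group actions and asymptotic expansion of $e^{P(z)}$, \emph{Combinatorica} {\bf 17} (1997), 523--554.

\bibitem{MP} T. W. M\"uller and J.-C. Puchta, Character theory of symmetric groups and subgroup growth of surface groups, \emph{J. London Math. Soc.} (2) {\bf 66} (2002), 623--640.

\bibitem{MSP} T. W. M\"uller and J.-C. Schlage-Puchta, Character theory of symmetric groups, subgroup growth of Fuchsian groups, and random walks, \emph{Adv. Math.} {\bf 213} (2007), 919--982. Our references are to the version arXiv:math/0305260.

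\bibitem{TT} L. Teyssier and P. Th\'evenin, Characters of symmetric groups: sharp bounds on virtual degrees and the Witten zeta function, arXiv:2411.04347.

\bibitem{VK} A. M. Vershik and S. V. Kerov, Asymptotic theory of characters of the symmetric group, \emph{Funct. Anal. Appl.} {\bf 15} (1981), 246--255.

\bibitem{Wilf} H. S. Wilf, The asymptotics of $e^{P(z)}$ and the number of elements of each order in $S_n$, \emph{Bull. Amer. Math. Soc.} {\bf 15} (1986), 228--232.

\end{thebibliography}
\end{document}
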